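\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{free indecomposability by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Bercovici and Wang that a
nontrivial free convolution has positive mass between any two of its atoms.
The argument starts from the definition of freeness and uses no complex
analysis.
\end{abstract}

\maketitle

\section{Introduction}

The free convolution $\mu_1\boxplus\mu_2$ of two probability measures on
$\mathbb{R}$ is the distribution of a sum of free selfadjoint operators with
distributions $\mu_1$ and $\mu_2$ (see \cite{VDN,BV93}). Bercovici and Wang
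\cite{BW} showed that it has positive mass between any two of its atoms, unless
$\mu_1$ or $\mu_2$ is a point mass. They obtained the same conclusion for the
multiplicative convolutions $\boxtimes$ on the unit circle $\mathbb{T}$ and, for
nonzero atoms, on $\mathbb{R}_+=[0,+\infty)$. Their proof begins with the
description of the atoms of a free convolution, obtained by analytic
subordination in \cite{BV98,Bel}, and then continues the subordination
functions across the gap. A shorter route on $\mathbb{R}$ and $\mathbb{R}_+$ is
to subtract two instances of Fujie's formula for the distribution function at an
atom \cite[Propositions 2.10 and 2.12]{Fujie}. That formula rests in turn on the
description of the atoms and on the monotonicity of free convolution. The atoms
can also be found without subordination, by means of the universality theorem of
Arizmendi, C\'ebron, Speicher, and Yin \cite[Corollary 6.6]{ACSY}, whose proof
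uses the free skew field.

This note proves the three theorems of \cite{BW}, for arbitrary measures,
without assuming any of these results. The idea is that a perturbation of rank
$r$ can remove at most mass $r$ from a closed interval, whereas a free
perturbation removes exactly $r$ from each atom that survives. If both endpoints
survive, the interior must gain $r$. Freeness is used only once, to produce two
projections whose sum differs from the identity by an operator of rank one. The
description of the atoms follows from this in a few lines.

The ingredients have precedents. Commutators of finite rank were used to study
kernels by Linnell \cite{Linnell} for free groups, and by Shlyakhtenko and
Skoufranis \cite{SS} for free random variables. The commutator used here is a
form of Voiculescu's liberation derivation \cite{Voi}, and the device of placing
a derivation between a left and a right kernel comes from \cite{MSW,CS}.
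Lemma 2.3 is a version of the classical interlacing inequality, and similar
comparisons of spectral projections occur in \cite{BV93}. The observation that
two atoms of the convolution must share an atom of one factor is from \cite{BW}.
All of these steps are proved below.

\section{Sums of Free Operators}

Throughout, $\mathcal{A}$ is a von Neumann algebra with a faithful normal
tracial state $\tau$, generated by two free von Neumann subalgebras
$\mathcal{A}_1,\mathcal{A}_2$. A \emph{word} is a product $b_1\cdots b_k$,
$k\geq1$, of elements of trace zero taken alternately from the two subalgebras.
Freeness means that every word has trace zero. We let $\mathcal{A}$ act on
$L^2(\mathcal{A},\tau)$ by left multiplication.

We recall some standard facts which do not involve freeness. Projections
$p,q\in\mathcal{A}$ satisfy
\begin{equation}
\tau(p)+\tau(q)=\tau(p\vee q)+\tau(p\wedge q)\leq1+\tau(p\wedge q).
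\label{eq:dim}
\end{equation}
The closed, densely defined operators affiliated with $\mathcal{A}$ form a
$*$-algebra $\widetilde{\mathcal{A}}$ \cite{MvN}. The \emph{right kernel} and
the \emph{left kernel} of $x\in\widetilde{\mathcal{A}}$ are the largest
projections $p$ and $q$ such that $xp=0$ and $qx=0$, respectively. By polar
decomposition they have the same trace, which we denote by $n(x)$.
Multiplication on the left can only increase the right kernel, and vice versa.
Hence
\begin{equation}
n(uxv)\geq n(x),\qquad u,x,v\in\widetilde{\mathcal{A}},
\label{eq:null}
\end{equation}
with equality if $u$ and $v$ are invertible in $\widetilde{\mathcal{A}}$. A
normal operator $x\in\widetilde{\mathcal{A}}$ with spectral measure $e_x$ has
distribution $\mu_x=\tau\circ e_x$, and
$n(f(x)-\lambda)=\mu_x(f^{-1}(\{\lambda\}))$ for every Borel function $f$.

\begin{lem}\label{lem:free}
Let $a_1\in\mathcal{A}_1$, $a_2\in\mathcal{A}_2$, and $x,y\in\mathcal{A}$
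satisfy $a_1x=a_2x$ and $ya_1=ya_2$. Then
\[
\tau(a_1x)\,y=\tau(x)\,ya_1.
\]
\end{lem}

\begin{proof}
Let $P_j$ be the projection of $L^2(\mathcal{A},\tau)$ onto the closed span of
$1$ and the words whose last letter is in $\mathcal{A}_j$. This space is
invariant under every $a\in\mathcal{A}_j$. Indeed, let $w$ be one of the
spanning vectors. If $w$ begins with a letter from $\mathcal{A}_j$, we first
absorb that letter into $a$. Then both terms in
$aw=\tau(a)w+(a-\tau(a))w$ belong to the space. Since $\mathcal{A}_j$ is
selfadjoint, $P_j$ commutes with $\mathcal{A}_j$.

The words are orthogonal to $1$, and together with $1$ they span a dense
subspace. Two words $v,w$ ending in different subalgebras are orthogonal,
because $vw^*$ is a word and so $\tau(w^*v)=\tau(vw^*)=0$. Therefore
$E=P_1+P_2-1$ is the projection onto $\mathbb{C}1$, that is, $Eb=\tau(b)1$ for
$b\in\mathcal{A}$.

We have $yP_ja_jx=ya_jP_jx$ for $j=1,2$, and the hypothesis allows us to replace
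$a_2$ by $a_1$ on both sides. Thus the operator identity
\[
yTa_1x=ya_1Tx
\]
holds for $T=P_1$ and $T=P_2$. It also holds for $T=1$, and hence for $T=E$.
Apply it, with $T=E$, to the vector $1$.
\end{proof}

For selfadjoint operators, the next statement is the formula for atoms found by
Bercovici and Voiculescu \cite{BV98}.

\begin{cor}\label{cor:kernel}
If $a_1\in\mathcal{A}_1$, $a_2\in\mathcal{A}_2$, and $n(a_1-a_2)>0$, then $a_1$
and $a_2$ have a common eigenvalue $\lambda$ such that
\[
n(a_1-\lambda)+n(a_2-\lambda)=1+n(a_1-a_2).
\]
\end{cor}

\begin{proof}
Let $p$ and $q$ be the right and left kernels of $a_1-a_2$.
Lemma \ref{lem:free}, with $x=p$ and $y=q$, gives $qa_2=qa_1=\lambda q$, where
$\lambda=\tau(a_1p)/\tau(p)$. Thus $q\leq q_1\wedge q_2$, where
$q_j\in\mathcal{A}_j$ is the left kernel of $a_j-\lambda$. In fact
$q=q_1\wedge q_2$, because $(q_1\wedge q_2)(a_1-a_2)=0$.

Now use the lemma with $q_j$ in place of $a_j$, $x=q$, and $y=1-q_1\vee q_2$.
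Here $q_jx=q$ and $yq_j=0$ for both $j$, so the conclusion reads $\tau(q)y=0$.
Hence $q_1\vee q_2=1$, and \eqref{eq:dim} gives
$\tau(q_1)+\tau(q_2)=1+\tau(q)$. This is the required formula, and it forces
$n(a_j-\lambda)>0$ for $j=1,2$.
\end{proof}

Freeness plays no role in the following estimate.

\begin{lem}\label{lem:rank}
If $x,y\in\widetilde{\mathcal{A}}$ are normal and $D\subset\mathbb{C}$ is a
closed disk, then
\[
\mu_x(D)\geq\mu_y(D)+n(x-y)-1.
\]
\end{lem}

\begin{proof}
Let $D$ have center $c$ and radius $\rho$, and let $p$ be the meet of $e_y(D)$
and the right kernel of $x-y$. Then $(x-c)p=(y-c)p$ is bounded, with norm at
most $\rho$. On the other hand, $\|(x-c)\xi\|>\rho\|\xi\|$ for every nonzero
$\xi$ in the domain of $x$ such that $e_x(D)\xi=0$. Hence
$p\wedge(1-e_x(D))=0$. Two applications of \eqref{eq:dim} yield
$\mu_x(D)\geq\tau(p)\geq\mu_y(D)+n(x-y)-1$.
\end{proof}

We can now prove the main theorem of \cite{BW}.

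\begin{thm}\label{thm:add}
Suppose that $\mu_1,\mu_2$ are probability measures on $\mathbb{R}$, and that
$\mu=\mu_1\boxplus\mu_2$ has atoms $\alpha<\beta$ with
$\mu((\alpha,\beta))=0$. Then one of the measures $\mu_1,\mu_2$ is a point mass.
\end{thm}

\begin{proof}
Realize $\mu$ as the distribution of $x=x_1+x_2$, where $x_j$ is selfadjoint, is
affiliated with $\mathcal{A}_j$, and has distribution $\mu_j$. The bounded
operators $a_1=(x_1+i)^{-1}$ and $a_2=(\alpha-x_2+i)^{-1}$ satisfy
$a_1-a_2=a_1(\alpha-x)a_2$, so $n(a_1-a_2)=\mu(\{\alpha\})$ by
\eqref{eq:null}. The common eigenvalue given by Corollary \ref{cor:kernel} has
the form $(\alpha_1+i)^{-1}=(\alpha-\alpha_2+i)^{-1}$ with
$\alpha_1,\alpha_2\in\mathbb{R}$. Treating $\beta$ in the same way, we obtain
decompositions $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$ such that
\begin{equation}
\begin{aligned}
\mu_1(\{\alpha_1\})+\mu_2(\{\alpha_2\})&=1+\mu(\{\alpha\}),\\
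\mu_1(\{\beta_1\})+\mu_2(\{\beta_2\})&=1+\mu(\{\beta\}).
\end{aligned}
\label{eq:atoms}
\end{equation}
Adding these equations shows that $\mu_j(\{\alpha_j\})+\mu_j(\{\beta_j\})>1$ for
some $j$, say $j=2$, and therefore $\alpha_2=\beta_2$. After replacing $x_1,x_2$
by $x_1+\alpha_2,x_2-\alpha_2$, we have $\alpha_2=\beta_2=0$.

Set $r=1-\mu_2(\{0\})$. Then \eqref{eq:atoms} becomes
\begin{equation}
\mu(\{\alpha\})=\mu_1(\{\alpha\})-r,\qquad
\mu(\{\beta\})=\mu_1(\{\beta\})-r.
\label{eq:ends}
\end{equation}
Since $n(x-x_1)=1-r$, Lemma \ref{lem:rank}, applied to the disk with diameter
$[\alpha,\beta]$, gives
\begin{equation}
\mu([\alpha,\beta])\geq\mu_1([\alpha,\beta])-r.
\label{eq:closed}
\end{equation}
Subtracting both equations \eqref{eq:ends} from \eqref{eq:closed}, we find that
\begin{equation}
\mu((\alpha,\beta))\geq\mu_1((\alpha,\beta))+r.
\label{eq:open}
\end{equation}
The left side is zero, so $r=0$ and $\mu_2$ is a point mass.
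\end{proof}

\section{Products of Free Positive Operators}

For probability measures $\mu_1,\mu_2$ on $\mathbb{R}_+$, the measure
$\mu_1\boxtimes\mu_2$ is the distribution of $x=x_1^{1/2}x_2x_1^{1/2}$, where
$x_j\geq0$ is affiliated with $\mathcal{A}_j$ and has distribution $\mu_j$
\cite{BV93}. The order of the factors is immaterial, because $ww^*$ and $w^*w$
have the same distribution for $w=x_1^{1/2}x_2^{1/2}$.

We will use the familiar identity
\begin{equation}
n(\alpha-uv)=n(\alpha-vu),\qquad
u,v\in\widetilde{\mathcal{A}},\ \alpha\in\mathbb{C}\setminus\{0\}.
\label{eq:swap}
\end{equation}
To verify it, let $p$ be the right kernel of $\alpha-uv$. Since $uvp=\alpha p$,
the right kernel of $vp$ is $1-p$, so the range projection of $vp$ has trace
$\tau(p)$. Since $(\alpha-vu)vp=v(\alpha-uv)p=0$, that projection lies under the
right kernel of $\alpha-vu$. This proves one inequality, and the other follows
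by symmetry.

\begin{thm}
Suppose that $\mu_1,\mu_2$ are probability measures on $\mathbb{R}_+$, and that
$\mu=\mu_1\boxtimes\mu_2$ has atoms $\alpha,\beta$ with $0<\alpha<\beta$ and
$\mu((\alpha,\beta))=0$. Then one of the measures $\mu_1,\mu_2$ is a point mass.
\end{thm}

\begin{proof}
The bounded operators $a_1=(1+x_1)^{-1}$ and $a_2=x_2(\alpha+x_2)^{-1}$ satisfy
\[
a_1-a_2=(1+x_1)^{-1}(\alpha-x_1x_2)(\alpha+x_2)^{-1}.
\]
By \eqref{eq:null} and \eqref{eq:swap}, we have
$n(a_1-a_2)=n(\alpha-x)=\mu(\{\alpha\})$. The common eigenvalue given by
Corollary \ref{cor:kernel} has the form
$1/(1+\alpha_1)=\alpha_2/(\alpha+\alpha_2)$ with $\alpha_1,\alpha_2\geq0$, and
this equality means that $\alpha=\alpha_1\alpha_2$. In the same way we obtain
$\beta=\beta_1\beta_2$, and \eqref{eq:atoms} holds. As before, we can therefore
arrange that $\alpha_2=\beta_2$. After replacing $x_1,x_2$ by
$\alpha_2x_1,x_2/\alpha_2$, we have $\alpha_2=\beta_2=1$.

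Now \eqref{eq:ends} holds with $r=1-\mu_2(\{1\})$. Moreover,
$x-x_1=x_1^{1/2}(x_2-1)x_1^{1/2}$, so $n(x-x_1)\geq1-r$ by \eqref{eq:null}.
Lemma \ref{lem:rank} gives \eqref{eq:closed}, and subtraction gives
\eqref{eq:open}. Hence $r=0$.
\end{proof}

The restriction $\alpha>0$ cannot be removed, as was pointed out in \cite{BW}.

\section{Products of Free Unitary Operators}

For probability measures $\mu_1,\mu_2$ on $\mathbb{T}$, the measure
$\mu_1\boxtimes\mu_2$ is the distribution of $x=x_1x_2$, where
$x_j\in\mathcal{A}_j$ is unitary and has distribution $\mu_j$. The order is
again immaterial, since $x_2x_1=x_1^*xx_1$. No assumption on first moments is
needed.

\begin{thm}
Suppose that $\mu_1,\mu_2$ are probability measures on $\mathbb{T}$, and that
$\mu=\mu_1\boxtimes\mu_2$ vanishes on an open arc $I$ whose endpoints
$\alpha,\beta$ are atoms of $\mu$. Then one of the measures $\mu_1,\mu_2$ is a
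point mass.
\end{thm}

\begin{proof}
Take $a_1=x_1$ and $a_2=\alpha x_2^*$. Then $a_1-a_2=(x-\alpha)x_2^*$, so
$n(a_1-a_2)=\mu(\{\alpha\})$. Corollary \ref{cor:kernel}, used for $\alpha$ and
likewise for $\beta$, provides factorizations $\alpha=\alpha_1\alpha_2$ and
$\beta=\beta_1\beta_2$ in $\mathbb{T}$ satisfying \eqref{eq:atoms}. If
$\alpha=\beta$, so that $I=\mathbb{T}\setminus\{\alpha\}$, then
$\mu(\{\alpha\})=1$, and \eqref{eq:atoms} shows that both factors are point
masses.

Suppose that $\alpha\neq\beta$. Once more we can arrange that
$\alpha_2=\beta_2$. After replacing $x_1,x_2$ by $\alpha_2x_1,x_2/\alpha_2$, we
have \eqref{eq:ends} with $r=1-\mu_2(\{1\})$. Since $x-x_1=x_1(x_2-1)$, we also
have $n(x-x_1)=1-r$. The closed arc $J=I\cup\{\alpha,\beta\}$ is the
intersection of $\mathbb{T}$ with a closed disk centered at the midpoint of the
arc, so Lemma \ref{lem:rank} gives $\mu(J)\geq\mu_1(J)-r$. Subtracting
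\eqref{eq:ends}, we obtain
\[
0=\mu(I)\geq\mu_1(I)+r,
\]
and therefore $r=0$.
\end{proof}

\end{document}
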